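\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf 1}

\title{Optimal decay in Carbery's inequality\\ and a weak-type Cotlar--Stein lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carbery's inequality bounds $\|\sum_j T_j\|_{S_p}$ by a multiple of $(\sum_j\|T_j\|_{S_p}^p)^{1/p}$ that depends on a matrix $(\alpha_{ij})$ of almost-orthogonality coefficients. Chen, Ivanisvili, Madrid and Wang recently proved it for $p\ge2$ with the constant $\|(\alpha_{ij}^{p'})\|_{\ell_2\to\ell_2}^{1/p'}$. We improve their theorem in two ways. First, the operator norm can be replaced by a Lov\'asz-type theta number, which is never larger and can be much smaller. Second, we find exactly how fast the coefficients have to decay. If $\alpha_{ij}=\gamma_{1+|i-j|}$ with $\gamma$ non-increasing, the best constant equals, up to absolute factors,
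\[
\Bigl(\sum_n\gamma_n^p\Bigr)^{1/p'}\ \ (1<p\le2),\qquad
\Bigl(\sum_n n^{p-2}\gamma_n^p\Bigr)^{1/p}\ \ (2\le p<\infty),\qquad
\sup_n n\gamma_n\ \ (p=\infty).
\]
In particular, the Cotlar--Stein lemma remains true with weak $\ell_1$ in place of $\ell_1$.
\end{abstract}

\section{Introduction}

Throughout, $\mathcal H$ is an infinite-dimensional separable complex Hilbert space. We write $s_n(T)$ for the singular values of $T$ and $\|T\|_p=(\sum_n s_n(T)^p)^{1/p}$ for the norm (a quasi-norm if $p<1$) of the Schatten--von Neumann class $S_p$. The class $S_\infty$ consists of all bounded operators. We put $p'=p/(p-1)$, and $(\sum_j a_j^p)^{1/p}$ means $\sup_j a_j$ when $p=\infty$.

Let $T_1,\dots,T_N\in S_p$. Following Carbery \cite{Carbery}, we measure their overlap by a symmetric matrix $\alpha=(\alpha_{ij})$ with entries in $[0,1]$ such that
\begin{equation}\label{hyp}
\max\bigl\{\|T_iT_j^*\|_{p/2},\ \|T_i^*T_j\|_{p/2}\bigr\}\le\alpha_{ij}^2\|T_i\|_p\|T_j\|_p
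\qquad\text{for all }i,j.
\end{equation}
The problem is to find the constants $K$, depending only on $\alpha$ and $p$, for which
\begin{equation}\label{goal}
\Bigl\|\sum_{j=1}^NT_j\Bigr\|_p\le K\Bigl(\sum_{j=1}^N\|T_j\|_p^p\Bigr)^{1/p}.
\end{equation}
For $p=\infty$ the Cotlar--Stein lemma \cite[Chapter VII]{Stein} gives $K=\max_i\sum_j\alpha_{ij}$; see \cite{HS} for a recent direct proof. Carbery obtained $K=(\max_i\sum_j\alpha_{ij})^{1/p'}$ for even integers $p$, and asked whether one can take
\begin{equation}\label{old}
K=\|(\alpha_{ij}^{p'})\|_{\ell_2\to\ell_2}^{1/p'},\qquad 2\le p\le\infty.
\end{equation}

For functions in $L^p$, sharp two-function inequalities are due to Carlen--Frank--Ivanisvili--Lieb \cite{CFIL} and Ivanisvili--Mooney \cite{IM}. Many-function inequalities appear in \cite{CFL}, in \cite{IM} for $1\le p\le2$, and in \cite{AK} for $p\ge2$. In \cite{CDIMW} it is shown that the power $p'$ on the coefficients cannot be increased, and the row-sum version of \eqref{old} is proved for functions and integer $p$. Finally, Chen, Ivanisvili, Madrid and Wang \cite{CIMW} proved \eqref{old} for operators and all $2\le p\le\infty$. To our knowledge this is the best bound available so far.

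Although the power $p'$ is optimal, the constant \eqref{old} is not of the optimal order. Our first result lowers it for every matrix. For a symmetric matrix $\beta$ with non-negative entries, let
\[
\vartheta(\beta)=\max\bigl\{\|Z\|_{\ell_2\to\ell_2}:\ Z\text{ real positive semidefinite},\ |Z_{ij}|\le\beta_{ij}\text{ for all }i,j\bigr\}.
\]

\begin{theorem}\label{thm:theta}
Let $1<p\le\infty$ and $c=\min\{p,p'\}$. If $T_1,\dots,T_N\in S_p$ satisfy \eqref{hyp}, then
\[
\Bigl\|\sum_{j=1}^NT_j\Bigr\|_p\le\vartheta\bigl((\alpha_{ij}^c)\bigr)^{1/p'}\Bigl(\sum_{j=1}^N\|T_j\|_p^p\Bigr)^{1/p}.
\]
\end{theorem}

\begin{remark}
Since $\vartheta(\beta)\le\|\beta\|_{\ell_2\to\ell_2}$, this contains the theorem of \cite{CIMW}. If $\alpha$ is the identity plus the adjacency matrix of a graph, then $\vartheta(\alpha)$ is the Lov\'asz number \cite{Lovasz} of the complementary graph. For a balanced complete bipartite graph it is $2$, whereas the operator norm is $1+N/2$. For every graph the bound is attained at $p=\infty$ by rank-one projections. For projections and $p=\infty$ this graph bound is well known, see \cite{CSW}.
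\end{remark}

Our main result weakens the summability required of the coefficients. For a symmetric matrix $w$ with non-negative entries, let $\bar w_n$ be the maximum over $i$ of the $n$-th largest entry of row $i$, and let $\bar w_n=0$ for $n>N$. For a non-increasing sequence $\gamma\ge 0$, define the Lorentz quasi-norms
\[
\|\gamma\|_{p',p}=\Bigl(\sum_{n\ge1}n^{p-2}\gamma_n^p\Bigr)^{1/p}\quad(2\le p<\infty),
\qquad \|\gamma\|_{1,\infty}=\sup_{n\ge1}n\gamma_n .
\]

\begin{theorem}\label{thm:lorentz}
Let $2\le p\le\infty$. If $T_1,\dots,T_N\in S_p$ satisfy \eqref{hyp}, then
\[
\Bigl\|\sum_{j=1}^NT_j\Bigr\|_p\le C\,\|\bar\alpha\|_{p',p}\Bigl(\sum_{j=1}^N\|T_j\|_p^p\Bigr)^{1/p},
\]
where $C$ is an absolute constant. One can take $C=2^{12}$.
\end{theorem}

These bounds cannot be improved for any rate of decay. Given $1=\gamma_1\ge\gamma_2\ge\dots\ge0$, let $K_p(\gamma)\in[1,\infty]$ be the least $K$ for which \eqref{goal} holds for all finite families satisfying \eqref{hyp} with $\alpha_{ij}=\gamma_{1+|i-j|}$.

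\begin{theorem}\label{thm:sharp}
Let $\Lambda_p(\gamma)=(\sum_n\gamma_n^p)^{1/p'}$ for $1<p\le2$ and $\Lambda_p(\gamma)=\|\gamma\|_{p',p}$ for $2\le p\le\infty$. Then, for every $\gamma$ and every $1<p\le\infty$,
\[
\Lambda_p(\gamma)\le K_p(\gamma)\le2C\,\Lambda_p(\gamma).
\]
The lower bound already holds for commuting positive operators.
\end{theorem}

\begin{remark}
For these matrices \eqref{old} stays bounded as $N\to\infty$ exactly when $\gamma\in\ell_{p'}$. For $p>2$ the necessary and sufficient condition $\gamma\in\ell_{p',p}$ is strictly weaker. An example is $\gamma_n=n^{-1/p'}(1+\log n)^{-\delta}$ with $1/p<\delta\le1/p'$. Taking $\gamma=(1,\varepsilon,0,\dots)$ with $\varepsilon\to0$ also shows that the power $c=p$ in Theorem~\ref{thm:theta} is optimal for $1<p\le2$.
\end{remark}

At $p=\infty$ we can also let the two products decay at different rates. Put
\[
[w]=\|\bar w\|_{1,\infty}=\max_i\ \sup_{t>0}\ t\,\#\{j:w_{ij}>t\}.
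\]

\begin{theorem}\label{thm:CS}
Let $1<r<\infty$, and let $v,w$ be symmetric matrices with non-negative entries. If bounded operators $T_1,\dots,T_N$ satisfy $\|T_i^*T_j\|_\infty\le v_{ij}^{r}$ and $\|T_iT_j^*\|_\infty\le w_{ij}^{r'}$ for all $i,j$, then
\[
\Bigl\|\sum_{j=1}^NT_j\Bigr\|_\infty\le C_r\sqrt{[v]\,[w]},
\]
where $C_r$ depends only on $r$, and $C_2\le190$.
\end{theorem}

\begin{remark}\label{rem:CS}
For $r=2$ this is the Cotlar--Stein lemma with each row sum replaced by a weak $\ell_1$ quasi-norm. More generally, for $1<a,b<\infty$ the conditions
\begin{equation}\label{ab}
\|T_i^*T_j\|_\infty\le(1+|i-j|)^{-a},\qquad \|T_iT_j^*\|_\infty\le(1+|i-j|)^{-b}
\end{equation}
give a bound independent of $N$ if and only if $1/a+1/b\le1$. Necessity is shown in Section~\ref{sec:sharp}. The borderline case $a=b=2$ is not covered by the classical lemma.
\end{remark}

All upper bounds are first proved for positive operators $A_j$ with sum $S$. The proof in \cite{CIMW} uses only the norms of the blocks $A_i^{1/2}A_j^{1/2}$, and this information cannot yield Theorem~\ref{thm:lorentz} at $p=\infty$. Indeed, $(1+|i-j|)^{-1}=\int_0^1t^{|i-j|}dt$ is the Gram matrix of a family of unit vectors. The projections onto these vectors have blocks of norm $(1+|i-j|)^{-1}$, and their sum has norm of order $\log N$. We therefore work with the products $A_iA_j$ themselves. For Theorem~\ref{thm:theta} we estimate the entries of the positive semidefinite matrix $(\tr A_iA_jS^{p-2})$. For Theorems~\ref{thm:lorentz} and~\ref{thm:CS} we split each $A_j$ into dyadic spectral pieces. The hypothesis controls weakly interacting pairs of pieces, and the other pairs are controlled by $S$ itself.

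Some ingredients are borrowed. The scalar, diagonal case of Lemma~\ref{lem:three} is a H\"older step from \cite{CFL}. Subsection~\ref{sub:small} combines the block operator of \cite{CIMW} with the classical proof of Paley's inequality by Marcinkiewicz interpolation \cite{Hormander}. Related kernel estimates are in \cite{Russo,JW}. The range $p\le2$ of Theorem~\ref{thm:theta} is a routine interpolation, included to complete Theorem~\ref{thm:sharp}.

Section~\ref{sec:theta} proves Theorem~\ref{thm:theta}, Section~\ref{sec:lorentz} proves Theorems~\ref{thm:lorentz} and~\ref{thm:CS}, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. Section~\ref{sec:final} treats countable families and disproves a natural row-by-row strengthening of Theorem~\ref{thm:lorentz}.

\section{Proof of Theorem~\ref{thm:theta}}\label{sec:theta}

In the positive case we are given operators $A_j\ge0$ and numbers $a_j$ with
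\begin{equation}\label{pos}
\|A_j\|_p\le a_j,\qquad\|A_iA_j\|_{p/2}\le\alpha_{ij}^2a_ia_j,
\end{equation}
and we bound $S=\sum_jA_j$ in terms of the $a_j$. If $p<\infty$, the finite-rank operators $A_j\one_{(\varepsilon,\infty)}(A_j)$ also satisfy \eqref{pos}, and they converge to $A_j$ in $S_p$ as $\varepsilon\to0$. After restricting to the range of their sum, we may therefore assume for $p<\infty$ that the $A_j$ are matrices and that $S$ is invertible.

We use two standard results. The first is Araki's inequality \cite{Araki}: for positive semidefinite matrices,
\begin{equation}\label{araki}
\|A^\eta B^\eta\|_{q/\eta}\le\|AB\|_q^\eta\qquad(0<\eta\le1,\ 0<q\le\infty).
\end{equation}
For $\eta=1/2$ and $q=\infty$ it holds for all bounded positive operators, because $\|A^{1/2}B^{1/2}\|_\infty^2$ is the spectral radius of $AB$. The second is that the $L_p$ spaces, $1\le p\le\infty$, of a direct sum of matrix algebras with a faithful trace form an isometric complex interpolation scale \cite{PX}.

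The quantity $\vartheta$ enters as follows. If $Y$ is a positive semidefinite complex matrix and $y_i\ge0$, then
\begin{equation}\label{gram}
|Y_{ij}|\le\beta_{ij}y_iy_j\ \text{ for all }i,j\quad\Longrightarrow\quad\sum_{i,j}Y_{ij}\le\vartheta(\beta)\sum_iy_i^2 .
\end{equation}
To see this, take $Z_{ij}=\operatorname{Re}Y_{ij}/(y_iy_j)$ in the definition of $\vartheta$, with $Z_{ij}=0$ if $y_iy_j=0$.

\subsection{Positive case: $1<p\le2$}

Let $F(z)=\sum_jA_j^{p(1-z/2)}$, where the powers vanish on the kernels. Then $F(2/p')=S$, and $\|F(z)\|_1\le\sum_ja_j^p$ when $\operatorname{Re}z=0$. When $\operatorname{Re}z=1$, the number $\|F(z)\|_2^2$ is the sum of the entries of the Hilbert--Schmidt Gram matrix $Y$ of the summands of $F(z)$. By \eqref{araki},
\[
|Y_{ij}|\le\|A_i^{p/2}A_j^{p/2}\|_1\le\|A_iA_j\|_{p/2}^{p/2}\le\alpha_{ij}^p\,a_i^{p/2}a_j^{p/2}.
\]
Hence $\|F(z)\|_2^2\le\vartheta((\alpha_{ij}^p))\sum_ja_j^p$ on that line, by \eqref{gram}. Interpolation between $S_1$ and $S_2$ at the point $2/p'$ gives $\|S\|_p\le\vartheta((\alpha_{ij}^p))^{1/p'}(\sum_ja_j^p)^{1/p}$.

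\subsection{Positive case: $2<p\le\infty$}

\begin{lemma}\label{lem:three}
Let $2<p<\infty$ and $\eta=(p-2)/(p-1)$. For matrices $A,B\ge0$ and $S>0$,
\[
|\tr(ABS^{p-2})|\le\|AB\|_{p/2}^{p'/2}\,\bigl(\tr AS^{p-1}\bigr)^{\eta/2}\bigl(\tr BS^{p-1}\bigr)^{\eta/2}.
\]
\end{lemma}

\begin{proof}
Put $H=S^{(p-1)/2}$, so that the left side is at most $\|H^\eta ABH^\eta\|_1$. The three lines theorem for $z\mapsto H^zABH^z$ gives
\[
\|H^\eta ABH^\eta\|_\infty\le\|AB\|_\infty^{1-\eta}\|HABH\|_\infty^\eta .
\]
Writing $HABH=(HA^{1/2})(A^{1/2}B^{1/2})(B^{1/2}H)$ and using \eqref{araki}, we get
\[
\|HABH\|_\infty^2\le\|HAH\|_\infty\|AB\|_\infty\|HBH\|_\infty .
\]
Since $1-\eta/2=p'/2$, it follows that
\[
\|H^\eta ABH^\eta\|_\infty\le\|AB\|_\infty^{p'/2}\|HAH\|_\infty^{\eta/2}\|HBH\|_\infty^{\eta/2}.
\]
Apply this to the $m$-th antisymmetric tensor powers of $A,B,H$. For every $m$ we obtain
\[
\prod_{n\le m}s_n(H^\eta ABH^\eta)\le\prod_{n\le m}s_n(AB)^{p'/2}s_n(HAH)^{\eta/2}s_n(HBH)^{\eta/2}.
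\]
Weak log-majorization implies weak majorization \cite[Chapter II]{Bhatia}, so the same inequality holds with sums in place of products. H\"older's inequality with exponents $p-1$, $2/\eta$, $2/\eta$ finishes the proof.
\end{proof}

Let $p<\infty$. The numbers $Y_{ij}=\tr(A_iA_jS^{p-2})$ form the Gram matrix of the operators $A_jS^{(p-2)/2}$, and their sum is $\tr S^p$. By the lemma, $|Y_{ij}|\le\alpha_{ij}^{p'}y_iy_j$ with $y_i^2=a_i^{p'}(\tr A_iS^{p-1})^\eta$. By \eqref{gram} and H\"older's inequality,
\[
\tr S^p\le\vartheta\bigl((\alpha_{ij}^{p'})\bigr)\sum_iy_i^2\le\vartheta\bigl((\alpha_{ij}^{p'})\bigr)\Bigl(\sum_ia_i^p\Bigr)^{1/(p-1)}(\tr S^p)^\eta .
\]
Divide by $(\tr S^p)^\eta$ and raise to the power $1/p'$ to obtain the required bound.

For $p=\infty$, fix a unit vector $\xi$ and let $Y_{ij}=\langle A_j\xi,A_i\xi\rangle$. By \eqref{araki}, $|Y_{ij}|\le\alpha_{ij}y_iy_j$ with $y_i^2=a_i\langle A_i\xi,\xi\rangle$. Thus $\|S\xi\|^2\le\vartheta(\alpha)\|S\|_\infty\max_ja_j$. The supremum over $\xi$ gives $\|S\|_\infty\le\vartheta(\alpha)\max_ja_j$.

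\subsection{General case (arbitrary operators)}\label{sub:general}

Let $T_j=U_j|T_j|$ be the polar decomposition, and let $1<r<\infty$. Then $\sum_jT_j$ is the product of the row $(|T_j^*|^{1/r})_j$ and the column $(U_j|T_j|^{1/r'})_j$. H\"older's inequality gives
\begin{equation}\label{factor}
\Bigl\|\sum_jT_j\Bigr\|_p\le\Bigl\|\sum_j|T_j^*|^{2/r}\Bigr\|_p^{1/2}\Bigl\|\sum_j|T_j|^{2/r'}\Bigr\|_p^{1/2}.
\end{equation}
We have $T_iT_j^*=U_i|T_i||T_j|U_j^*$ and $|T_i||T_j|=U_i^*T_iT_j^*U_j$. These identities, and the same ones for the adjoints, show that
\begin{equation}\label{same}
\bigl\||T_i||T_j|\bigr\|_{p/2}=\|T_iT_j^*\|_{p/2},\qquad\bigl\||T_i^*||T_j^*|\bigr\|_{p/2}=\|T_i^*T_j\|_{p/2}.
\end{equation}
So both families $(|T_j|)$ and $(|T_j^*|)$ satisfy \eqref{pos} with $a_j=\|T_j\|_p$. Now \eqref{factor} with $r=2$ proves Theorem~\ref{thm:theta}.

\section{Proof of Theorems~\ref{thm:lorentz} and~\ref{thm:CS}}\label{sec:lorentz}

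In this section $w$ is a symmetric matrix with non-negative entries. Sums containing negative powers of $w_{ij}$ run over the pairs with $w_{ij}>0$. For $r>1$, $\tau>0$ and every $i$,
\begin{equation}\label{tail}
\sum_{j:\,w_{ij}\le\tau}w_{ij}^r\le\int_0^\tau rt^{r-1}\#\{j:w_{ij}>t\}\,dt\le r'[w]\,\tau^{r-1}.
\end{equation}

Call an operator \emph{dyadic} if it is a finite sum $\sum_k2^kP_k$, where the $P_k$, $k\in\mathbb Z$, are mutually orthogonal projections. For $A\ge0$ and $n\in\mathbb N$, the operator
\begin{equation}\label{round}
\widetilde A=\sum_{k>-n}2^k\one_{(2^{k-1},2^k]}(A)
\end{equation}
is dyadic. It satisfies $A\le\widetilde A+2^{-n}I$ and $\widetilde A=AD$, where $0\le D\le2I$ commutes with $A$. If $A$ is a matrix and $n$ is large, then $A\le\widetilde A$.

\subsection{The main lemma}

Let $A_j=\sum_k2^kP_{jk}$ be dyadic, and put
\[
S=\sum_jA_j,\qquad\Phi(Y)=\sum_{j,l}2^lP_{jl}YP_{jl},\qquad c_r=r'\sum_{d\in\mathbb Z}2^{-(r-1)|d|/6}.
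\]
The map $\Phi$ is positive, $\Phi(I)=S$, and $c_2<35$.

\begin{lemma}\label{lem:main}
Let $r>1$ and $[w]\le\lambda$. Suppose that $A_i^{r/2}A_j^{r/2}=G_{ij}+B_{ij}$, where $\|G_{ij}\|_\infty\le w_{ij}^r$, $B_{ij}\in S_2$, and $B_{ij}=0$ if $w_{ij}=0$. Put $\mathcal B=\sum_{i,j}w_{ij}^{2-2r}\|B_{ij}\|_2^2$. Let $\Pi$ be a finite-rank orthogonal projection and $m=\tr(\Pi S)$. Then
\[
\tr(\Pi S^2)\le c_r\lambda m+5\bigl(\lambda m\tr(\Pi\,\Phi(S))\bigr)^{1/2}+\mathcal B^{1/2}\|\Pi S\Pi\|_2 .
\]
\end{lemma}

\begin{proof}
Define the thresholds
\[
\tau_{kl}=2^{(k+l)/2-|k-l|/6},\qquad\text{so that}\quad\tau_{kl}=2^{l+(k-l)/3}\ \text{ for }k\ge l.
\]
In the expansion $S^2=\sum_{i,j,k,l}2^{k+l}P_{ik}P_{jl}$, call a term \emph{near} if $w_{ij}>\tau_{kl}$, and \emph{far} otherwise.

\medskip\noindent\emph{Near terms.} Let $\epsilon_{kl}=1$ for $k>l$ and $\epsilon_{ll}=1/2$, and put
\[
D_{ijl}=\sum_{k\ge l:\ w_{ij}>\tau_{kl}}\epsilon_{kl}2^kP_{ik},\qquad\mathcal N=\sum_{i,j,l}2^lD_{ijl}P_{jl}.
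\]
Then $0\le D_{ijl}\le A_i$. Since $w$ and $\tau$ are symmetric, the near terms add up to $\mathcal N+\mathcal N^*$. We have
\[
|\tr(\Pi D_{ijl}P_{jl})|\le\|D_{ijl}^{1/2}\Pi\|_2\,\|D_{ijl}^{1/2}P_{jl}\Pi\|_2,
\]
so the Cauchy--Schwarz inequality gives
\[
|\tr(\Pi\mathcal N)|^2\le\Bigl(\sum_{i,j,l}2^l\tr(\Pi D_{ijl})\Bigr)\Bigl(\sum_{i,j,l}2^l\tr(\Pi P_{jl}A_iP_{jl})\Bigr).
\]
The second factor equals $\tr(\Pi\,\Phi(S))$. For fixed $i,k,l$, at most $\lambda/\tau_{kl}$ indices $j$ satisfy $w_{ij}>\tau_{kl}$. Hence the first factor is at most
\[
\sum_{i,k}2^k\tr(\Pi P_{ik})\sum_{l\le k}\frac{2^l\lambda}{\tau_{kl}}=\lambda m\sum_{d\ge0}2^{-d/3}\le5\lambda m.
\]
As $2\sqrt5\le5$, the near terms contribute at most $5(\lambda m\tr(\Pi\,\Phi(S)))^{1/2}$.

\medskip\noindent\emph{Far terms.} Here we use the identity
\[
2^{k+l}P_{ik}P_{jl}=2^{(1-r/2)(k+l)}P_{ik}(G_{ij}+B_{ij})P_{jl}.
\]
Let $y_{ik}=\|P_{ik}\Pi\|_2$ and $m_k=2^k\sum_iy_{ik}^2$, so that $\sum_km_k=m$. Then $|\tr(\Pi P_{ik}G_{ij}P_{jl})|\le w_{ij}^ry_{ik}y_{jl}$. By \eqref{tail}, the symmetric matrix $(w_{ij}^r\one_{\{w_{ij}\le\tau_{kl}\}})_{i,j}$ has row sums at most $r'\lambda\tau_{kl}^{r-1}$, and so its operator norm obeys the same bound. The $G_{ij}$ therefore contribute at most
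\[
\sum_{k,l}2^{(1-r/2)(k+l)}\,r'\lambda\tau_{kl}^{r-1}\,2^{-(k+l)/2}\sqrt{m_km_l}
=r'\lambda\sum_{k,l}2^{-(r-1)|k-l|/6}\sqrt{m_km_l}\le c_r\lambda m.
\]

For a far term, $w_{ij}\le2^{(k+l)/2}$, which gives $2^{(1-r/2)(k+l)}\le w_{ij}^{1-r}2^{(k+l)/2}$ when $w_{ij}>0$. Also,
\[
|\tr(\Pi P_{ik}B_{ij}P_{jl})|\le\|P_{ik}B_{ij}P_{jl}\|_2\|P_{jl}\Pi P_{ik}\|_2 .
\]
By the Cauchy--Schwarz inequality, the $B_{ij}$ contribute at most
\[
\Bigl(\sum_{i,j,k,l}w_{ij}^{2-2r}\|P_{ik}B_{ij}P_{jl}\|_2^2\Bigr)^{1/2}
\Bigl(\sum_{i,j,k,l}2^{k+l}\tr(P_{ik}\Pi P_{jl}\Pi)\Bigr)^{1/2}
\le\mathcal B^{1/2}\|\Pi S\Pi\|_2 .
\]
Adding the three contributions proves the lemma.
\end{proof}

\subsection{Positive case: $p=\infty$}

\begin{proposition}\label{prop:infty}
Let $r>1$. If bounded operators $A_j\ge0$ satisfy $\|A_i^{r/2}A_j^{r/2}\|_\infty\le w_{ij}^r$ for all $i,j$, then $\|\sum_jA_j\|_\infty\le(4c_r+50)[w]$.
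\end{proposition}

\begin{proof}
Assume first that the $A_j$ are dyadic. Apply Lemma~\ref{lem:main} with $B_{ij}=0$ and $\lambda=[w]$, taking for $\Pi$ the projection onto a unit vector $\xi$. Since $\Phi(S)\le\|S\|_\infty S$, we get
\[
\|S\xi\|^2\le c_r\lambda\|S\|_\infty+5\lambda^{1/2}\|S\|_\infty^{3/2}.
\]
Taking the supremum over $\xi$, we find
\[
\|S\|_\infty\le c_r\lambda+5(\lambda\|S\|_\infty)^{1/2}\le c_r\lambda+\tfrac12\|S\|_\infty+\tfrac{25}2\lambda,
\]
and so $\|S\|_\infty\le(2c_r+25)[w]$. In general, the operators $\widetilde A_j$ from \eqref{round} satisfy the hypothesis with $2w$ in place of $w$, and $\sum_jA_j\le\sum_j\widetilde A_j+N2^{-n}I$. Let $n\to\infty$.
\end{proof}

\subsection{Positive case: $6\le p<\infty$}

For finite $p$ we prove the following weighted inequality.

\begin{proposition}\label{prop:finite}
Let $2\le p<\infty$ and $[w]\le1$. Let $A_1,\dots,A_N$ be positive semidefinite matrices such that $A_iA_j=0$ whenever $w_{ij}=0$. Then
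\[
\Bigl\|\sum_jA_j\Bigr\|_p^p\le2^{11(p-2)}\sum_{i,j}w_{ij}^{2-p}\|A_iA_j\|_{p/2}^{p/2}.
\]
\end{proposition}

Let $p\ge6$, and assume first that the $A_j$ are dyadic. Fix $\lambda>0$. We apply Lemma~\ref{lem:main} with $r=2$ and the matrix $\lambda w$. Let $B_{ij}$ be the part of the singular value decomposition of $A_iA_j$ with singular values greater than $\lambda^2w_{ij}^2$. Take $\Pi=\one_{(256\lambda,\infty)}(S)$ and put $M=\tr(\Pi S^2)$. Then $\|\Pi S\Pi\|_2^2=M$ and $\lambda m\le M/256$.

We claim that $\tr(\Pi\,\Phi(S))\le M$. Choose an orthonormal basis $(e_u)$ with $Se_u=\sigma_ue_u$ and $\Pi e_u=\chi_ue_u$, and put
\[
\kappa_{uv}=\sum_{j,l}2^l|\langle P_{jl}e_u,e_v\rangle|^2 .
\]
The matrix $\kappa$ is symmetric and non-negative, and $\sum_v\kappa_{uv}=\sigma_u$. Therefore
\[
M-\tr(\Pi\,\Phi(S))=\sum_{u,v}\kappa_{uv}\chi_u(\sigma_u-\sigma_v)=\frac12\sum_{u,v}\kappa_{uv}(\chi_u-\chi_v)(\sigma_u-\sigma_v)\ge0,
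\]
because $\chi_u$ is a non-decreasing function of $\sigma_u$.

The lemma now gives $M\le(\frac{35}{256}+\frac5{16})M+(\mathcal BM)^{1/2}$, and hence $M\le4\mathcal B$. In other words,
\[
\sum_{u:\ \sigma_u>256\lambda}\sigma_u^2\le4\sum_{i,j}\ \sum_{n:\ s_n(A_iA_j)>\lambda^2w_{ij}^2}\frac{s_n(A_iA_j)^2}{\lambda^2w_{ij}^2}.
\]
Multiply by $(p-2)\lambda^{p-3}$ and integrate over $\lambda>0$. This yields
\[
256^{2-p}\tr S^p\le\frac{4(p-2)}{p-4}\sum_{i,j}w_{ij}^{2-p}\|A_iA_j\|_{p/2}^{p/2},
\]
and $4(p-2)/(p-4)\le8$.

For general $A_j$, apply this to the matrices $\widetilde A_j\ge A_j$ from \eqref{round}. They satisfy $\|\widetilde A_i\widetilde A_j\|_{p/2}\le4\|A_iA_j\|_{p/2}$. The resulting constant is $8\cdot2^p\cdot256^{p-2}\le2^{11(p-2)}$.

\subsection{Positive case: $2\le p\le6$}\label{sub:small}

We show that every $N\times N$ block matrix $X$, with $X_{ij}=0$ whenever $w_{ij}=0$, satisfies
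\begin{equation}\label{paley}
\|X\|_p^p\le2^{\frac{15}2(p-2)}\sum_{i,j}w_{ij}^{2-p}\|X_{ij}\|_p^p\qquad(2\le p\le6).
\end{equation}
This implies Proposition~\ref{prop:finite}. Indeed, as in \cite{CIMW}, the block matrix $X=(A_i^{1/2}A_j^{1/2})$ has the same non-zero eigenvalues as $S$, and $\|X_{ij}\|_p^2\le\|A_iA_j\|_{p/2}$ by \eqref{araki}.

Let $\nu(Y;t)$ be the number of singular values of $Y$ greater than $t$. By Ky Fan's inequalities \cite[Chapter III]{Bhatia}, both $\nu(Y+Y';t+t')$ and $\nu(YY';tt')$ are at most $\nu(Y;t)+\nu(Y';t')$. For an arbitrary block matrix $Z$, put
\[
d(Z;\lambda)=\sum_{i,j}w_{ij}^2\,\nu(Z_{ij};\lambda w_{ij}).
\]
Chebyshev's inequality gives $d(Z;\lambda)\le\lambda^{-2}\|Z\|_2^2$.

Next write $Z=VW^*$ with $\|V\|_2^2=\|W\|_2^2=\|Z\|_1$. Then $Z_{ij}=V_iW_j^*$, where $V_i$ and $W_j$ are block rows. By \eqref{tail} with $r=2$,
\[
\sum_{i,j}w_{ij}^2\,\nu\bigl(V_i;\sqrt{\lambda w_{ij}}\bigr)=\sum_{i,n}\ \sum_{j:\ w_{ij}<s_n(V_i)^2/\lambda}w_{ij}^2\le\frac2\lambda\|V\|_2^2 .
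\]
The same bound holds for $W$, so $d(Z;\lambda)\le4\lambda^{-1}\|Z\|_1$.

Splitting the singular value decomposition of $Z$ at height $\lambda$, we deduce
\[
d(Z;2\lambda)\le\frac4\lambda\sum_{s_n(Z)>\lambda}s_n(Z)+\frac1{\lambda^2}\sum_{s_n(Z)\le\lambda}s_n(Z)^2 .
\]
For $q=6/5$ this gives
\[
\sum_{i,j}w_{ij}^{2-q}\|Z_{ij}\|_q^q=q2^q\int_0^\infty\lambda^{q-1}d(Z;2\lambda)\,d\lambda
\le q2^q\Bigl(\frac4{q-1}+\frac1{2-q}\Bigr)\|Z\|_q^q\le64\|Z\|_q^q .
\]
By H\"older's inequality,
\[
|\tr(XZ^*)|\le\sum_{i,j}\|X_{ij}\|_6\|Z_{ij}\|_{6/5}\le32\Bigl(\sum_{i,j}w_{ij}^{-4}\|X_{ij}\|_6^6\Bigr)^{1/6}\|Z\|_{6/5}.
\]
By duality, this is \eqref{paley} for $p=6$. For $p=2$, \eqref{paley} is an identity.

Finally, \eqref{paley} is a norm bound for the linear map $(Y_{ij})\mapsto(w_{ij}Y_{ij})$, from the $L_p$ space of the trace $\sum_{i,j}w_{ij}^2\tr Y_{ij}$ to $S_p$. Interpolation between $2$ and $6$ bounds its norm by $32^\theta$ with $\theta=\frac32(1-\frac2p)$, which is \eqref{paley}. This completes the proof of Proposition~\ref{prop:finite}.

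\subsection{General case (arbitrary operators)}

\begin{proof}[Proof of Theorem~\ref{thm:CS}]
By \eqref{same}, Proposition~\ref{prop:infty} applies to $A_j=|T_j^*|^{2/r}$ with exponent $r$ and matrix $v$. It also applies to $A_j=|T_j|^{2/r'}$ with exponent $r'$ and matrix $w$. Now \eqref{factor} gives the theorem with $C_r^2=(4c_r+50)(4c_{r'}+50)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lorentz}]
The case $p=\infty$ is Theorem~\ref{thm:CS} with $r=2$ and $v=w=\alpha\max_j\|T_j\|_\infty$. Let $p<\infty$. By Subsection~\ref{sub:general} and the reduction at the start of Section~\ref{sec:theta}, it is enough to treat positive semidefinite matrices satisfying \eqref{pos}.

If $\alpha_{ij}>0$, put
\[
\omega_{ij}=\max\{n:\bar\alpha_n\ge\alpha_{ij}\},\qquad w_{ij}=1/\omega_{ij}.
\]
Otherwise put $w_{ij}=0$ and omit the pair from the sums below. If $\omega_{ij}\le n$, then $\alpha_{ij}>\bar\alpha_{n+1}$, and this happens at most $n$ times in each row. Hence $[w]\le1$.

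Let $\delta_n=\bar\alpha_n^p-\bar\alpha_{n+1}^p$. Then $\alpha_{ij}^p\le\sum_{n\ge\omega_{ij}}\delta_n$, so for every $i$,
\[
\sum_j\alpha_{ij}^p\omega_{ij}^{p-2}\le\sum_n\delta_nn^{p-1}=\sum_n\bar\alpha_n^p\bigl(n^{p-1}-(n-1)^{p-1}\bigr)\le(p-1)\|\bar\alpha\|_{p',p}^p .
\]
Proposition~\ref{prop:finite} and the inequality $(a_ia_j)^{p/2}\le\frac12(a_i^p+a_j^p)$ now give
\[
\|S\|_p^p\le2^{11(p-2)}\sum_{i,j}\alpha_{ij}^p\omega_{ij}^{p-2}(a_ia_j)^{p/2}\le2^{11(p-2)}(p-1)\|\bar\alpha\|_{p',p}^p\sum_ja_j^p .
\]
Since $p-1\le2^p$, the theorem holds with $C=2^{12}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Let $\alpha_{ij}=\gamma_{1+|i-j|}$. For $p\le2$, the upper bound follows from Theorem~\ref{thm:theta}, because $\vartheta((\alpha_{ij}^p))\le2\sum_n\gamma_n^p$. For $p\ge2$ it follows from Theorem~\ref{thm:lorentz}, because $\bar\alpha_n\le\gamma_{\lceil n/2\rceil}$ and hence $\|\bar\alpha\|_{p',p}\le2\|\gamma\|_{p',p}$.

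We turn to the lower bounds. For $p<\infty$ we may approximate $\gamma$ from below, and so assume that $\gamma_n=0$ for $n>R$ and that all $\gamma_n^p$ are rational. We construct indicator functions $f_j$ on a finite measure space with rational masses. Conditions \eqref{hyp} and \eqref{goal} are unaffected by scaling the measure. We can thus make the masses integers and regard the $f_j$ as diagonal projections.

\subsection{The case $1<p\le2$}

On a finite probability space $\Omega$ with rational masses, choose independent events $E_1,\dots,E_R$ with $\mathbb P(E_n)=\gamma_n^p$. Let $E_n=\varnothing$ for all other $n\in\mathbb Z$, and put $\sigma=\sum_n\gamma_n^p$. On $\{1-R,\dots,N-1\}\times\Omega$, with counting measure on the first factor, define
\[
f_j(k,\omega)=\one_{E_{j-k}}(\omega),\qquad1\le j\le N.
\]
Then $\int f_j=\sigma$. For $d=|i-j|\ge1$ we have $\int f_if_j=\sum_n\gamma_n^p\gamma_{n+d}^p\le\sigma\gamma_{1+d}^p$, so \eqref{hyp} holds.

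For $0\le k\le N-R$, the function $\sum_jf_j(k,\cdot)$ has mean $\sigma$. Jensen's inequality gives $\|\sum_jf_j\|_p^p\ge(N-R)\sigma^p$, while $\sum_j\|f_j\|_p^p=N\sigma$. Letting $N\to\infty$, we obtain $K_p(\gamma)^p\ge\sigma^{p-1}$.

\subsection{The case $2\le p<\infty$}

Let $N=R!$ and $\delta_n=\gamma_n^p-\gamma_{n+1}^p$. For each $n\le R$, cut $\{1,\dots,N\}$ into $N/n$ intervals of length $n$. Regard each of these intervals $J$ as a point of mass $\delta_n$, and put $f_j(J)=\one_{\{j\in J\}}$. Then $\int f_j=1$ and $\int f_if_j\le\sum_{n>|i-j|}\delta_n=\gamma_{1+|i-j|}^p$, so \eqref{hyp} holds. Therefore
\[
K_p(\gamma)^p\ge\frac1N\Bigl\|\sum_jf_j\Bigr\|_p^p=\sum_n\delta_nn^{p-1}\ge\sum_n\delta_n\sum_{k\le n}k^{p-2}=\|\gamma\|_{p',p}^p .
\]

\subsection{The case $p=\infty$}

Let $Q_0,\dots,Q_n$ be non-zero mutually orthogonal projections, and put $T_j=\gamma_nQ_0+Q_j$ for $1\le j\le n$. These operators have norm one and satisfy \eqref{hyp}, and their sum has norm at least $n\gamma_n$. This completes the proof of Theorem~\ref{thm:sharp}.

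It remains to prove the necessity in Remark~\ref{rem:CS}. Let $n_1=2^{\lfloor m/a\rfloor}$ and $n_2=2^{\lfloor m/b\rfloor}$. For an orthonormal sequence $(e_k)$, put
\[
T_j=2^{-m/2}\langle\,\cdot\,,e_{\lceil j/n_2\rceil}\rangle\,e_{\lceil j/n_1\rceil},\qquad1\le j\le\max\{n_1,n_2\}.
\]
The product $T_i^*T_j$ vanishes unless $1+|i-j|\le n_1$, and its norm is at most $2^{-m}\le n_1^{-a}$. The same holds for $T_iT_j^*$ with $n_2$ and $b$. So \eqref{ab} is satisfied. On the other hand, $\|\sum_jT_j\|_\infty=(2^{-m}n_1n_2)^{1/2}$, which tends to infinity with $m$ if $1/a+1/b>1$.

\section{Concluding remarks}\label{sec:final}

\subsection{Countable family}

Theorems~\ref{thm:theta}, \ref{thm:lorentz} and~\ref{thm:CS} extend to countable families for which the right-hand sides are bounded over all finite subfamilies. For $p<\infty$, the estimates applied to tails show that $\sum_jT_j$ converges unconditionally in $S_p$. For $p=\infty$ the series converges strongly. Indeed, the factorization behind \eqref{factor} gives, for every finite set $J$ and every vector $\xi$,
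\[
\Bigl\|\sum_{j\in J}T_j\xi\Bigr\|^2\le\Bigl\|\sum_{j\in J}|T_j^*|^{2/r}\Bigr\|_\infty\sum_{j\in J}\langle|T_j|^{2/r'}\xi,\xi\rangle .
\]
By the positive case, the first factor is bounded uniformly in $J$, and $\sum_j\langle|T_j|^{2/r'}\xi,\xi\rangle$ converges.

\subsection{A row-by-row version}

Let $\rho_p(\alpha)$ be the largest $\|\cdot\|_{p',p}$ quasi-norm of a decreasingly rearranged row of $\alpha$. Then $\rho_p(\alpha)\le\|\bar\alpha\|_{p',p}$, with equality for $p=\infty$. It is natural to ask whether $\rho_p(\alpha)$ can be used in Theorem~\ref{thm:lorentz}. It cannot.

\begin{proposition}
Let $2<p<\infty$. There is no constant $C_p$ such that \eqref{hyp} implies \eqref{goal} with $K=C_p\,\rho_p(\alpha)$.
\end{proposition}

\begin{proof}
Fix $m\ge1$. For $1\le k\le m$, let $n_k$ be the power of two with $2^{k(p-1)}\le n_k<2^{k(p-1)+1}$. Put $F=n_m$, $M_h=2^{(m+1)h}$ for $1\le h\le F$, and $L=M_F$. The index set is a disjoint union of sets $I_1,\dots,I_m$, where $I_k$ consists of $F/n_k$ strings of length $2^kL$.

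In round $h=1,\dots,F$, choose one string from each $I_k$, cyclically, so that every string of $I_k$ is chosen exactly $n_k$ times. Cut the chosen string of $I_k$ into $L/M_h$ intervals of length $2^kM_h$. Group these intervals into $L/M_h$ \emph{teams}, each containing one interval for every $k$.

Give each team of round $h$ its own subspace of dimension $M_h$, with all these subspaces mutually orthogonal. For $j\in I_k$, let $T_j$ act as the scalar $(2^kM_h)^{-1}$ on the subspace of each team containing $j$, where $h$ is the round of that team. Add to $T_j$ a positive rank-one term on a new direction, orthogonal to all the others, so that $\|T_j\|_p^p=2^{k(p-2)}$. This is possible because $\sum_hM_h^{1-p}<1$.

The sum $\sum_jT_j$ equals $m$ on the team subspaces, whose total dimension is $FL$. Hence
\begin{equation}\label{cex}
\Bigl\|\sum_jT_j\Bigr\|_p^p\ge m^pFL,\qquad\sum_j\|T_j\|_p^p=\sum_k\frac F{n_k}2^kL\,2^{k(p-2)}\le mFL.
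\end{equation}
Condition \eqref{hyp} holds with $\alpha_{ii}=1$ and, for distinct $i\in I_k$ and $j\in I_l$, with
\[
\alpha_{ij}^p=\sum_h\bigl(2^{k+l}M_h\bigr)^{1-p},
\]
where the sum is over the rounds in which $i$ and $j$ are in the same team.

Fix $i\in I_k$. List $i$ first, then its teammates in order of increasing $h$ and, within a round, increasing $l$, skipping repetitions. A teammate from round $h$ and the set $I_l$ has position at most
\[
1+M_2+\dots+M_h+2^{l+1}M_h\le2^{l+2}M_h .
\]
The weights $n^{p-2}$ increase, so the decreasing rearrangement of the row gives a sum no larger than this ordering does. The $p$-th power of the quasi-norm of row $i$ is thus at most
\[
1+\sum_h\sum_{l=1}^m2^lM_h\bigl(2^{k+l}M_h\bigr)^{1-p}\bigl(2^{l+2}M_h\bigr)^{p-2}=1+4^{p-2}m\,n_k2^{k(1-p)}\le1+2\cdot4^{p-2}m,
\]
where $h$ runs over the $n_k$ rounds in which $i$ takes part. By \eqref{cex}, the proposed inequality would give $m^{p-1}\le C_p^p(1+2\cdot4^{p-2}m)$. This fails for large $m$.
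\end{proof}

We have not determined the order of the best constant in \eqref{goal} for an arbitrary individual matrix $\alpha$, and the numerical constants in Theorems~\ref{thm:lorentz} and~\ref{thm:CS} have not been optimized.

\end{document}
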